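\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\I}{\hat{I}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mon}{\mathsf{M}}
\newcommand{\CZ}{\mathscr{C}_{\Z}}
\newcommand{\CZm}{\mathscr{C}_{\Z}^-}
\newcommand{\Zt}{\Z[t^{\pm1/2}]}

\title{An upper bound approach to quantum Grothendieck rings of simply-laced quantum affine algebras}
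\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bittmann's theorem: for a simply-laced quantum affine algebra, the quantum Grothendieck ring of the category $\CZm$ is a quantum cluster algebra, and the truncated $(q,t)$-characters of the Kirillov--Reshetikhin modules are quantum cluster variables. Both rings are compared with the algebra of elements that remain Laurent after one mutation, in which an element is determined by its dominant monomials. The proof uses neither $T$-systems nor screening operators. The quantum $T$-system comes out as a consequence.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The simple finite-dimensional modules $L(m)$ over a quantum affine algebra $\U_q(\hat\g)$ are labelled by dominant monomials $m$ in variables $Y_{i,a}$ \cite{CP95}. Their $q$-characters \cite{FR99,FM01} are Laurent polynomials in the same variables. For $\g$ simply-laced, these have $t$-analogs $[L(m)]_t$, which form a basis of a non-commutative ring, the quantum Grothendieck ring \cite{Nak04,VV03,Her04}.

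Hernandez and Leclerc \cite{HL16} identified the Grothendieck ring of a monoidal subcategory $\CZm$ with the cluster algebra of a semi-infinite quiver $G^-$. Bittmann \cite{Bit21} quantized this result. She proved that the quantum Grothendieck ring $K_t(\CZm)$ is a quantum cluster algebra $\A_t$, and that the truncated $(q,t)$-characters of the Kirillov--Reshetikhin (KR) modules are quantum cluster variables (Theorem~\ref{main} below). A related result for smaller categories is due to Qin \cite{Qin17}.

Bittmann's proof has two halves. For $K_t(\CZm)\subset\A_t$, one takes the quantum $T$-system of \cite{Nak03,HL15}, computes the powers of $t$ in a family of exchange relations, and checks that the two agree. For the other inclusion, one embeds $\A_t$ a second time, by untruncated characters, and applies the deformed screening operators of \cite{Her03} to the exchange relations. The theorem has since been extended in several directions \cite{FHOO23,DS23,JLO24}. To our knowledge these extensions also start from a quantum $T$-system.

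In this paper we replace both halves by one observation. The quantum Grothendieck ring is defined by means of the binomials $Y_{i,r}(1+A_{i,r+1}^{-1})$, and up to monomial factors these are the variables obtained from the initial seed by one mutation. It follows at once that truncated characters and cluster variables lie in a common algebra $\U$, the upper bound of the initial seed (Proposition~\ref{both}). We then show that the leading monomial of any element of $\U$ is dominant (Proposition~\ref{dominant}). Therefore $\U=K_t(\CZm)$, and a cluster variable can be recognized from its dominant monomials. After that, a single explicit calculation remains, namely the mutation of one column of the quiver.

We quote three things: the construction of the $(q,t)$-characters, their positivity, and the quantum Laurent phenomenon. Positivity is not needed for the equality of the two rings. No result on KR-modules, other than the fundamental ones, is assumed, and no result of \cite{HL16} or \cite{Bit21} is used. We do not revisit the application to the category $\mathcal O$ given in \cite{Bit21}.

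Several ingredients come from earlier work. Upper bounds, and their description one direction at a time, are due to Berenstein, Fomin and Zelevinsky \cite{BFZ05,BZ05}. Proposition~\ref{dominant} is an analog for upper bounds of a lemma of Frenkel and Mukhin \cite[Lemma~5.6]{FM01}, and Lemma~\ref{trunc} rests on their notion of right-negative monomial. Truncation, the identity \eqref{yhat} and the mutation by columns are due to Hernandez and Leclerc \cite{HL10,HL16}. Our maps $\phi_c$ are close to the forward shifts of \cite{FHOO23}. The positivity argument of Lemma~\ref{KR} is adapted from Nakajima \cite[Section~3]{Nak03}. A different link between mutations and screening operators was studied by Inoue \cite{Ino20}.

Sections~\ref{sCartan} and~\ref{sGroth} fix the notation and state the results on $(q,t)$-characters that we quote. Section~\ref{sCluster} defines $\A_t$ and states the theorem. The proof occupies Sections~\ref{sUpper} and~\ref{sMut}, and Section~\ref{sEx} gives an example.

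\section{Cartan data and quivers}\label{sCartan}

\subsection{Quantum Cartan matrix}

Let $\g$ be of type $A$, $D$ or $E$, and let $I$ be the vertex set of its Dynkin diagram, with adjacency written $i\sim j$. The matrix $C(z)$ has entries $z+z^{-1}$ on the diagonal, $-1$ when $i\sim j$, and $0$ elsewhere. Expand the entries of its inverse as $\sum_{n\in\Z}\tilde C_{ij}(n)z^n$, with $\tilde C_{ij}(n)=0$ for $n\le0$, and put
\[
\mathbf C_{ij}(n)=\tilde C_{ij}(n)+\tilde C_{ij}(-n),\qquad
\mathcal N_{ij}(n)=\mathbf C_{ij}(n+1)-\mathbf C_{ij}(n-1).
\]
Adding the coefficients of $z^n$ and $z^{-n}$ in $C(z)^{-1}C(z)=\mathrm{Id}$ gives
\begin{equation}\label{cartan}
\mathbf C_{ji}(n-1)+\mathbf C_{ji}(n+1)-\sum_{k\sim i}\mathbf C_{jk}(n)=2\delta_{i,j}\delta_{n,0}.
\end{equation}

\subsection{Semi-infinite quivers}\label{ssquiver}

Choose $\xi:I\to\{0,1\}$ taking different values at adjacent vertices, and let $\I=\{(i,r)\in I\times\Z\mid r\equiv\xi_i \bmod 2\}$. We call $r$ the \emph{level} of $(i,r)$. For $c\in\Z$, let $\I_c$ be the set of vertices of level at most $c$. The quiver $G_c$ has vertex set $\I_c$ and arrows
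\[
(i,r)\to(i,r+2),\qquad (i,r)\to(j,r-1)\quad(j\sim i).
\]
The quiver $G^-$ of \cite{HL16,Bit21} is $G_0$.

A second labelling will be useful. Let $i_k$ be the $k$th vertex from the top in column $i$ of $G_c$, and call $k\ge1$ its \emph{depth}. Column $i$ is \emph{high} if $(i,c)\in\I$, and \emph{low} otherwise. Each edge of the Dynkin diagram joins a high column to a low one, and the arrows of $G_c$ are
\begin{equation}\label{arrows}
i_{k+1}\to i_k\quad(i\in I),\qquad i_k\to j_k\to i_{k+1}\quad(i\text{ high},\ j\sim i).
\end{equation}
We identify the vertex sets of all the $G_c$ through the labels $i_k$. Passing from $G_c$ to $G_{c-1}$ then exchanges high and low columns.

\section{Quantum Grothendieck rings}\label{sGroth}

\subsection{Quantum torus}

Let $\Mon$ be the group of Laurent monomials in commuting variables $Y_{i,r}$, $(i,r)\in\I$, and let $e_{i,r}(m)$ be the exponent of $Y_{i,r}$ in $m$. A monomial is \emph{dominant} if all its exponents are non-negative. Let $D$ be the skew-symmetric bimultiplicative form on $\Mon$ with $D(Y_{i,r},Y_{j,s})=\mathcal N_{ij}(s-r)$. (This is the sign of \cite{HL15}; the opposite sign only exchanges $t$ and $t^{-1}$.)

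The quantum torus $\Y_t$ is the free $\Zt$-module on $\Mon$ with product
\[
m*m'=t^{D(m,m')/2}\,mm'.
\]
Products written without $*$ are commutative products. The ring $\Y_t$ is an Ore domain, with skew field of fractions $\mathcal F$. The bar involution is the anti-automorphism that fixes every $m\in\Mon$ and inverts $t^{1/2}$. The \emph{dominant part} of $x\in\Y_t$ is the sum of its terms whose monomial is dominant.

For $(i,r+1)\in\I$, put $A_{i,r}=Y_{i,r-1}Y_{i,r+1}\prod_{j\sim i}Y_{j,r}^{-1}$. We write $m'\le m$ if $m/m'$ is a product of such monomials. To each vertex $v=(i,p)\in\I$ we attach
\[
y_v=A_{i,p-1}^{-1},\qquad z_v=Y_{i,p-2}(1+y_v),\qquad g_v(m)=e_{i,p}(m)-e_{i,p-2}(m).
\]
Note that $g_v(y_v)=0$, and that both monomials of $z_v$ have $g_v=-1$. By \eqref{cartan}, $D(Y_{j,s},A_{i,p-1})=2\delta_{i,j}(\delta_{s,p}-\delta_{s,p-2})$. Hence, for all $m\in\Mon$,
\begin{equation}\label{comm}
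D(y_v,m)=2g_v(m),\qquad\text{that is,}\qquad y_v*m=t^{2g_v(m)}\,m*y_v .
\end{equation}

\subsection{The $(q,t)$-characters}

Let $\M\subset\Mon$ be the set of dominant monomials. It labels the simple objects $L(m)$ of the category $\CZ$ of \cite{HL10}. The \emph{KR-monomials} are the $Y_{i,r}Y_{i,r+2}\cdots Y_{i,r+2k-2}$, with $k\geq1$, and the corresponding simple modules are the KR-modules $W^{(i)}_{k,r}$.

For $i\in I$, let $K_{i,t}$ be the $\Zt$-subalgebra of $\Y_t$ generated by the $z_{(i,p)}$ and the $Y_{j,s}^{\pm1}$ with $j\neq i$. The quantum Grothendieck ring of $\CZ$ is
\[
K_t(\CZ)=\bigcap_{i\in I}K_{i,t}.
\]
We use the following properties of the $(q,t)$-characters $[L(m)]_t$, $m\in\M$. Part (i) belongs to their construction \cite{Nak04,Her04}, and part (ii) is due to Nakajima \cite{Nak04} and Varagnolo--Vasserot \cite{VV03}. See \cite[Section~5]{HL15} for the present conventions.

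\begin{theo}\label{input}
\begin{enumerate}[\upshape(i)]
\item The element $[L(m)]_t$ lies in $K_t(\CZ)$ and is bar-invariant. It is the sum of $m$ and a linear combination of monomials $m'<m$. When $m=Y_{i,r}$, none of these $m'$ is dominant.
\item The coefficients of $[L(m)]_t$ on the basis $\Mon$ lie in $\N[t^{\pm1}]$. Every product $[L(m)]_t*[L(m')]_t$ is a linear combination of the $[L(m'')]_t$ with coefficients in $\N[t^{\pm1/2}]$.
\end{enumerate}
\end{theo}

\subsection{Truncations}

Let $\Mon_c$ be the group of monomials in the variables of level at most $c$. Let $\Y_{t,c}$ be its span and $\M_c=\M\cap\Mon_c$. The \emph{truncation} $\pi_c:\Y_t\to\Y_{t,c}$ is the linear map that deletes the monomials outside $\Mon_c$.

The simple objects of $\CZm$ are the $L(m)$ with $m\in\M_0$. Their truncated characters are $[L(m)]^-_t=\pi_0[L(m)]_t$. As in \cite{Bit21}, $K_t(\CZm)$ is the span of these elements in $\Y_t^-=\Y_{t,0}$.

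The map $\pi_c$ is not multiplicative on all of $\Y_t$. Let $P_c$ be the subalgebra spanned by the monomials $m'$ such that $m'\le m$ for some $m\in\Mon_c$.

\begin{lem}\label{trunc}
The restriction of $\pi_c$ to $P_c$ is an algebra homomorphism that preserves dominant parts.
\end{lem}

\begin{proof}
Since $A_{i,r}\in\Mon_c$ for $r<c$, each monomial of $P_c$ is an element of $\Mon_c$ times a product of factors $A_{i,r}^{-1}$ with $r\ge c$. Suppose this product is non-empty, and choose a factor $A_{i,r}^{-1}$ with $r$ maximal. Then $Y_{i,r+1}$ has a negative exponent, so the monomial is neither dominant nor in $\Mon_c$. Thus the deleted monomials are non-dominant and span an ideal of $P_c$.
\end{proof}

\section{Quantum cluster algebra structure}\label{sCluster}

\subsection{A compatible pair}

For $(i,r)\in\I_c$, let
\[
U^c_{i,r}=\prod_{l\ge0,\ r+2l\le c}Y_{i,r+2l}.
\]
We omit $c$ when it is fixed, and put $U_{i,r}=1$ for $r>c$. We have $Y_{i,r}=U_{i,r}/U_{i,r+2}$ and $g_v(U_w)=\delta_{v,w}$ for $v,w\in\I_c$. So the $U_w$ form a basis of the group $\Mon_c$. Reading off the arrows of $G_c$ at $v=(i,p)$, we find
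\begin{equation}\label{yhat}
\frac{\prod_{v\to w}U_w}{\prod_{w\to v}U_w}
=\frac{U_{i,p+2}}{U_{i,p-2}}\prod_{j\sim i}\frac{U_{j,p-1}}{U_{j,p+1}}=y_v .
\end{equation}
By \eqref{comm}, $D(y_v,U_w)=2\delta_{v,w}$. Together with \eqref{yhat}, this is the compatibility condition of \cite{BZ05}. Hence $G_c$ and $(U^c_v)_{v\in\I_c}$ form a quantum seed $\Sigma_c$.

\subsection{The quantum cluster algebra $\A_t$}

Mutation of a quantum seed $(x_w)$ at $v$ changes the quiver by the usual rule. It replaces $x_v$ by the sum of the two products
\[
\Big(\prod_{w\to v}x_w\Big)*x_v^{-1}\qquad\text{and}\qquad\Big(\prod_{v\to w}x_w\Big)*x_v^{-1},
\]
each multiplied by the power of $t^{1/2}$ that makes it bar-invariant. (Here the inner products are $*$-products, in any order.) These powers depend only on the $t$-commutation relations among the factors. In particular, all cluster variables are bar-invariant.

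Let $\A_{t,c}\subset\mathcal F$ be the $\Zt$-algebra generated by the variables obtained from $\Sigma_c$ by finite sequences of mutations, and put $\A_t=\A_{t,0}$. The \emph{quantum Laurent phenomenon} \cite[Corollary~5.2]{BZ05} says that each cluster variable is a Laurent polynomial over $\Zt$ in the variables of any given seed. It holds in our setting because a finite sequence of mutations involves only finitely many vertices.

In \cite{Bit21}, $\A_t$ is defined in an abstract quantum torus, which is mapped isomorphically to $\Y_t^-$ by $\eta:u_{i,r}\mapsto U^0_{i,r}$. We treat $\eta$ as an identification. The main theorem of that paper then reads as follows.

\begin{theo}\label{main}
We have $\A_t=K_t(\CZm)$ in $\Y_t^-$. For every KR-module $W$ in $\CZm$, the truncated character $[W]^-_t$ is a quantum cluster variable of $\A_t$.
\end{theo}

\section{Upper bounds and quantum Grothendieck rings}\label{sUpper}

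\subsection{Regularity at a vertex}

Fix $v\in\I$, and let $R_v$ be the subalgebra of $\Y_t$ spanned by the monomials with $g_v=0$. By \eqref{comm} these monomials commute with $y_v$, so they $t$-commute with $z_v$. Hence
\[
T_v=\sum_{n\in\Z}R_v*z_v^n
\]
is a subalgebra of $\mathcal F$. Powers of $z_v$ are always taken for the product $*$.

\begin{defi}
An element of $\Y_t$ is \emph{regular at $v$} if it lies in $T_v$. We write $\U_c$ for the algebra of elements of $\Y_{t,c}$ that are regular at every $v\in\I_c$.
\end{defi}

A \emph{$v$-string} is a coset $m\,y_v^{\Z}$ in $\Mon$. The function $g_v$ is constant on it. The \emph{restriction} of $x\in\Y_t$ to a string is the sum of the terms of $x$ whose monomial lies in that string.

\begin{lem}\label{string}
\begin{enumerate}[\upshape(i)]
\item A monomial $m$ with $g_v(m)\ge0$ is regular at $v$.
\item If $x$ is regular at $v$, so is its restriction to any $v$-string. If this restriction is non-zero, with extreme monomials $m$ and $my_v^N$, $N\geq0$, then $N\ge-g_v(m)$.
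\end{enumerate}
\end{lem}

\begin{proof}
(i) If $n=g_v(m)\ge0$, then $m*z_v^n\in R_v$.

(ii) By (i), we need only consider strings on which $g_v=-n<0$. By \eqref{comm}, conjugation by $y_v$ acts by $t^{-2l}$ both on $R_v*z_v^l$ and on the monomials with $g_v=-l$. Comparing eigencomponents, the part of $x$ with $g_v=-n$ equals $f*z_v^n$ for some $f\in R_v$.

The element $z_v^n$ is supported on one string, with extreme monomials $Y_{i,p-2}^n$ and $Y_{i,p-2}^ny_v^n$, where $v=(i,p)$. So the restriction of $x$ to our string is $f'*z_v^n$, where $f'\in R_v$ is the restriction of $f$ to a string. Both assertions follow, since the extreme monomials of a product are the products of the extreme monomials.
\end{proof}

\begin{prop}\label{both}
\begin{enumerate}[\upshape(i)]
\item $\A_{t,c}\subset\U_c$.
\item The elements of $K_t(\CZ)$ are regular at every vertex, and $\pi_c(K_t(\CZ))\subset\U_c$.
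\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $v\in\I_c$. By \eqref{yhat}, mutating $\Sigma_c$ at $v$ replaces $U_v$ by $m(1+y_v)$, where $m=U_v^{-1}\prod_{w\to v}U_w$. As $g_v(m)=-1$, this is a unit of $R_v$ times $z_v$. The other variables $U_w$ are units of $R_v$. So every Laurent polynomial in the mutated seed lies in $T_v$. Now apply the quantum Laurent phenomenon to $\Sigma_c$ and to the mutated seed.

(ii) Let $v=(i,p)$. We check that the generators of $K_{i,t}$ lie in $T_v$. This is clear for $z_v$ and for $Y_{j,s}^{\pm1}$, $j\ne i$. For $r\neq p$, the two monomials of
\[
z_{(i,r)}=Y_{i,r-2}+Y_{i,r}^{-1}\prod_{j\sim i}Y_{j,r-1}
\]
have $g_v$ equal to $\delta_{r,p+2}$ and $\delta_{r,p-2}$, so Lemma~\ref{string}(i) applies.

If $v\in\I_c$, then $y_v\in\Mon_c$, so $\pi_c$ keeps or deletes each $v$-string as a whole. By Lemma~\ref{string}(ii), it preserves regularity at $v$.
\end{proof}

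\subsection{Dominant monomials}

Order $\I$ by increasing level, breaking ties in any fixed way. Write $m\succ m'$ if the first non-zero exponent of $m/m'$ is positive. This is a total order on $\Mon$, compatible with products. It refines $>$, because the first variable of $A_{i,r}$ is $Y_{i,r-1}$. \emph{Leading} monomials and terms will refer to $\succ$.

The set $\M_c$ is well-ordered by $\prec$. Indeed, if $m\in\M_c$ involves only levels in $[a,c]$, so do all smaller elements of $\M_c$, and the lexicographic order on a finite power of $\N$ is a well-order.

\begin{prop}\label{dominant}
The leading monomial of a non-zero element $x\in\U_c$ is dominant.
\end{prop}

\begin{proof}
Let $m$ be the leading monomial, and suppose that $e_{i,p}(m)<0$. For each $r=p,p-2,p-4,\dots$ we construct a monomial $m_r$ occurring in $x$ such that
\begin{center}
$e_{i,r}(m_r)<0$, and $m_r$ has the same exponents as $m$ at all levels $<r$.
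\end{center}
This is a contradiction, since $x$ involves only finitely many variables.

Take $m_p=m$. Given $m_r$, put $v=(i,r)$. For $l>0$, the first non-zero exponent of $m_ry_v^{-l}/m$ is that of $Y_{i,r-2}$, and it equals $l$. So $m_ry_v^{-l}\succ m$, and $m_ry_v^{-l}$ does not occur in $x$. Thus $m_r$ is one of the extreme monomials of $x$ on its $v$-string. Let $m_{r-2}=m_ry_v^N$ be the other one. Lemma~\ref{string}(ii) gives $N\ge-g_v(m_r)$, whence
\[
e_{i,r-2}(m_{r-2})=e_{i,r-2}(m_r)-N\le e_{i,r-2}(m_r)+g_v(m_r)=e_{i,r}(m_r)<0 .
\]
The second condition holds because $y_v$ involves only levels $\ge r-2$.
\end{proof}

\begin{cor}\label{recognize}
\begin{enumerate}[\upshape(i)]
\item Two elements of $\U_c$ with the same dominant part are equal.
\item For each $m\in\M_c$, let $x_m\in\U_c$ have leading term $m$, up to a power of $t^{1/2}$. Then the $x_m$ form a $\Zt$-basis of $\U_c$.
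\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply Proposition~\ref{dominant} to the difference. In (ii), independence is clear. The leading term of a non-zero $x\in\U_c$ can be cancelled by a multiple of some $x_m$, and the repetition of this step ends because $\M_c$ is well-ordered.
\end{proof}

\subsection{The quantum Grothendieck ring as an upper bound}

Let $K_c=K_t(\CZ)\cap P_c$. This is an algebra, and it contains $K_{c-1}$. By Theorem~\ref{input}(i), it contains $[L(m)]_t$ for all $m\in\M_c$.

\begin{prop}\label{iso}
The elements $\pi_c[L(m)]_t$, $m\in\M_c$, form a basis of $\U_c$. In particular $\U_0=K_t(\CZm)$. The map $\pi_c:K_c\to\U_c$ is an algebra isomorphism that preserves dominant parts.
\end{prop}

\begin{proof}
The element $\pi_c[L(m)]_t$ lies in $\U_c$ by Proposition~\ref{both}(ii), and its leading term is $m$. So the first claim follows from Corollary~\ref{recognize}(ii). By Lemma~\ref{trunc}, only injectivity remains to be shown. A non-zero $x\in K_c$ lies in $\U_{c'}$ for large $c'$. It therefore has a non-zero dominant part, which $\pi_c$ preserves.
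\end{proof}

The inclusion $K_{c-1}\subset K_c$ thus induces an algebra homomorphism
\[
\phi_c:\U_{c-1}\longrightarrow\U_c
\]
that preserves dominant parts.

\section{Truncated $(q,t)$-characters as cluster variables}\label{sMut}

\subsection{Mutation by columns}

For $N\ge1$, let $\mu_{c,N}$ be the sequence of mutations at $i_1,i_2,\dots,i_N$, carried out in each high column $i$ of $G_c$ in turn.

\begin{prop}\label{column}
\begin{enumerate}[\upshape(i)]
\item Let $i$ be high and $k\le N$. The variable of $\mu_{c,N}\Sigma_c$ at $i_k$ is
\begin{equation}\label{xk}
x_k=U^{c-1}_{i_k}\big(1+y_{i_1}+y_{i_1}y_{i_2}+\dots+y_{i_1}\cdots y_{i_k}\big),
\end{equation}
where $y_{i_l}=A_{i,c+1-2l}^{-1}$. Its dominant part is $U^{c-1}_{i_k}$.
\item Let $\sigma$ be a finite sequence of mutations at vertices of depth $<N$. At each vertex of depth $\le N$, the variable of $\sigma\mu_{c,N}\Sigma_c$ is the image under $\phi_c$ of the variable of $\sigma\Sigma_{c-1}$.
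\end{enumerate}
\end{prop}

\begin{proof}
We first follow the quiver. Just before the mutation at $i_k$, the arrows at this vertex are
\begin{equation}\label{local}
i_{k-1}\to i_k\leftarrow i_{k+1},\qquad i_k\to j_k\quad(j\sim i),
\end{equation}
the first being absent if $k=1$. For $k=1$ this is \eqref{arrows}. Given \eqref{local}, the mutation reverses these arrows, creates $i_{k-1}\to j_k$ and cancels $j_k\to i_{k+1}$, which gives \eqref{local} for $k+1$. No arrow at another high column is affected. At the end, the arrows with an endpoint of depth $<N$ are
\[
i_{k+1}\to i_k\quad(i\in I),\qquad j_k\to i_k\to j_{k+1}\quad(i\text{ high},\ j\sim i),
\]
with $k<N$. These are also the arrows of $G_{c-1}$ with an endpoint of depth $<N$.

(i) Put $x_0=1$. We have $U^c_{i_{k+1}}/U^c_{i_k}=Y_{i,c-2k}$, so \eqref{local} gives, for some $a\in\frac12\Z$,
\begin{equation}\label{exchange}
x_k=t^a\,x_{k-1}*Y_{i,c-2k}+\big(U^c_{i_k}\big)^{-1}\prod_{j\sim i}U^c_{j_k}.
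\end{equation}
Now $U^{c-1}_{i_k}=Y_{i,c-2}\cdots Y_{i,c-2k}$, and the last term of \eqref{exchange} is $U^{c-1}_{i_k}y_{i_1}\cdots y_{i_k}$. By induction, $x_k$ is a combination of the $k+1$ distinct monomials in \eqref{xk}, with powers of $t^{1/2}$ as coefficients. These coefficients are $1$, since $x_k$ is bar-invariant. Every monomial but the first contains $Y_{i,c}^{-1}$.

(ii) Suppose first that $\sigma$ is empty, and let $w$ have depth $\le N$. The variable of $\mu_{c,N}\Sigma_c$ at $w$ has dominant part $U^{c-1}_w$. This follows from (i) in a high column, and from $U^c_w=U^{c-1}_w$ in a low one. By Proposition~\ref{both}(i) and Corollary~\ref{recognize}(i), this variable is $\phi_c(U^{c-1}_w)$.

In general, we argue by induction on the length of $\sigma$. The two quivers have the same arrows at the vertices of depth $<N$, and these arrows only involve vertices of depth $\le N$. A mutation at a vertex of depth $<N$ preserves both properties. The variables of $\sigma\Sigma_{c-1}$ lie in $\U_{c-1}$, and the homomorphism $\phi_c$ preserves their $t$-commutation relations. It therefore carries the exchange relation in one seed to the exchange relation in the other. As $\Y_t$ is a domain, it carries the new variable to the new variable.
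\end{proof}

\subsection{Kirillov--Reshetikhin modules}

\begin{lem}\label{KR}
If $u$ is a KR-monomial, the dominant part of $[L(u)]_t$ is $u$.
\end{lem}

\begin{proof}
We use induction on the number of factors of $u$. For one factor, this is in Theorem~\ref{input}(i). Otherwise write $u=Y_{i,c}\,m$ with $m=U^{c-1}_{i_k}$. By induction and Corollary~\ref{recognize}(i), $\pi_c[L(Y_{i,c})]_t=Y_{i,c}$ and $\pi_c[L(m)]_t=x_k$.

Let $E$ be the product $[L(Y_{i,c})]_t*[L(m)]_t$, rescaled so that its leading term is $u$. By \eqref{comm}, $D(Y_{i,c},y_{i_l})=-2\delta_{l,1}$. So Lemma~\ref{trunc} and \eqref{xk} give
\[
\pi_cE=u+t^{-1}\sum_{l=1}^k u\,y_{i_1}\cdots y_{i_l}.
\]
By Theorem~\ref{input}(ii), both $[L(u)]_t$ and $E-[L(u)]_t$ have coefficients in $\N[t^{\pm1/2}]$. Hence each monomial other than $u$ has coefficient $0$ or $t^{-1}$ in $\pi_c[L(u)]_t$. Bar-invariance excludes $t^{-1}$. Thus $\pi_c[L(u)]_t=u$, and $\pi_c$ preserves the dominant part.
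\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $u\in\M_0$ be a KR-monomial, say $u=U^s_{i_k}$ with $s\le0$. It is a variable of $\Sigma_s$. By Proposition~\ref{column}(ii), with $N$ large, each $\phi_c$ sends cluster variables of $\A_{t,c-1}$ to cluster variables of $\A_{t,c}$. So
\[
X(u)=\phi_0\,\phi_{-1}\cdots\phi_{s+1}(u)
\]
is a cluster variable of $\A_t$, and its dominant part is $u$. By Proposition~\ref{dominant}, its leading term is $u$.

The ordered products of the $X(Y_v)$, $v\in\I_0$, have all the elements of $\M_0$ as leading terms, up to powers of $t^{1/2}$. They span $\U_0$ by Corollary~\ref{recognize}(ii), so $\U_0\subset\A_t$. With Propositions~\ref{both}(i) and~\ref{iso}, we obtain
\[
\A_t=\U_0=K_t(\CZm).
\]
Finally, $[L(u)]^-_t\in\U_0$ has dominant part $u$ by Lemma~\ref{KR}. By Corollary~\ref{recognize}(i), it equals the cluster variable $X(u)$. \qed

\begin{rem}
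The proof also recovers the algorithm of \cite{Bit21}. By Proposition~\ref{column}(ii) and induction, $[L(U^s_{i_k})]_t^-$ appears at the vertex $i_k$ after applying to $\Sigma_0$ the finite sequences
\[
\mu_{0,\,k-s-1},\quad\mu_{-1,\,k-s-2},\quad\dots,\quad\mu_{s+1,\,k},
\]
in this order. For $s\ll0$ the truncation deletes nothing, and one obtains the full $(q,t)$-character.
\end{rem}

\begin{rem}
Put $r=c-2k$. Lifting the exchange relation at $i_k$ through the isomorphism $\pi_c:K_c\to\U_c$ gives, for some $\alpha,\gamma\in\frac12\Z$,
\[
[W^{(i)}_{k,r}]_t*[W^{(i)}_{k,r+2}]_t=t^\alpha\,[W^{(i)}_{k-1,r+2}]_t*[W^{(i)}_{k+1,r}]_t+t^\gamma\prod_{j\sim i}[W^{(j)}_{k,r+1}]_t ,
\]
where the last product is a $*$-product and $W^{(i)}_{0,r+2}$ is trivial. This is the quantum $T$-system of \cite{Nak03,HL15}.
\end{rem}

\begin{rem}
The proof of Proposition~\ref{both}(i) shows that $\U_0$ contains every element that is Laurent in $\Sigma_0$ and in all adjacent seeds. So $\A_t=\U_0$ is the upper bound of $\Sigma_0$, and coincides with its upper cluster algebra. The latter equality was obtained by Qin \cite{Qin24}, by passing to the limit from finite rank.
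\end{rem}

\section{Explicit computation in type $A_2$}\label{sEx}

Take $\xi_1=0$ and $\xi_2=1$, and mutate $\Sigma_0$ successively at $1_1$, $1_2$, $2_1$ and $1_1$. The new variables are
\begin{align*}
&Y_{1,-2}+Y_{1,0}^{-1}Y_{2,-1},\\
&Y_{1,-4}Y_{1,-2}+Y_{1,-4}Y_{1,0}^{-1}Y_{2,-1}+Y_{1,-2}^{-1}Y_{1,0}^{-1}Y_{2,-3}Y_{2,-1},\\
&Y_{2,-3}+Y_{1,-2}Y_{2,-1}^{-1}+Y_{1,0}^{-1},\\
&Y_{1,-4}+Y_{1,-2}^{-1}Y_{2,-3}+Y_{2,-1}^{-1}.
\end{align*}
The first two are instances of \eqref{xk}. Each of the four has a single dominant monomial, which identifies it by Corollary~\ref{recognize}(i) and Lemma~\ref{KR}. In order, they are $[W^{(1)}_{1,-2}]^-_t$, $[W^{(1)}_{2,-4}]^-_t$, $[W^{(2)}_{1,-3}]^-_t$ and $[W^{(1)}_{1,-4}]^-_t$.

\begin{thebibliography}{FHOO23}

\bibitem[BFZ05]{BFZ05}
A.~Berenstein, S.~Fomin, and A.~Zelevinsky.
Cluster algebras. III. Upper bounds and double Bruhat cells.
\emph{Duke Math. J.}, 126(1):1--52, 2005.

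\bibitem[Bit21]{Bit21}
L.~Bittmann.
A quantum cluster algebra approach to representations of simply laced quantum affine algebras.
\emph{Math. Z.}, 298:1449--1485, 2021. arXiv:1911.13110.

\bibitem[BZ05]{BZ05}
A.~Berenstein and A.~Zelevinsky.
Quantum cluster algebras.
\emph{Adv. Math.}, 195(2):405--455, 2005.

\bibitem[CP95]{CP95}
V.~Chari and A.~Pressley.
Quantum affine algebras and their representations.
In \emph{Representations of groups (Banff, 1994)}, CMS Conf. Proc. 16, pages 59--78, 1995.

\bibitem[DS23]{DS23}
B.~Duan and R.~Schiffler.
Real simple modules over simply-laced quantum affine algebras and categorifications of cluster algebras.
arXiv:2305.08715, 2023.

\bibitem[FHOO23]{FHOO23}
R.~Fujita, D.~Hernandez, S.-j.~Oh, and H.~Oya.
Isomorphisms among quantum Grothendieck rings and cluster algebras.
arXiv:2304.02562, 2023.

\bibitem[FM01]{FM01}
E.~Frenkel and E.~Mukhin.
Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras.
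\emph{Comm. Math. Phys.}, 216(1):23--57, 2001.

\bibitem[FR99]{FR99}
E.~Frenkel and N.~Reshetikhin.
The $q$-characters of representations of quantum affine algebras and deformations of $\mathscr W$-algebras.
\emph{Contemp. Math.}, 248:163--205, 1999.

\bibitem[Her03]{Her03}
D.~Hernandez.
$t$-analogues des op\'erateurs d'\'ecrantage associ\'es aux $q$-caract\`eres.
\emph{Int. Math. Res. Not.}, (8):451--475, 2003.

\bibitem[Her04]{Her04}
D.~Hernandez.
Algebraic approach to $q,t$-characters.
\emph{Adv. Math.}, 187(1):1--52, 2004.

\bibitem[HL10]{HL10}
D.~Hernandez and B.~Leclerc.
Cluster algebras and quantum affine algebras.
\emph{Duke Math. J.}, 154(2):265--341, 2010.

\bibitem[HL15]{HL15}
D.~Hernandez and B.~Leclerc.
Quantum Grothendieck rings and derived Hall algebras.
\emph{J. Reine Angew. Math.}, 701:77--126, 2015.

\bibitem[HL16]{HL16}
D.~Hernandez and B.~Leclerc.
A cluster algebra approach to $q$-characters of Kirillov--Reshetikhin modules.
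\emph{J. Eur. Math. Soc.}, 18(5):1113--1159, 2016.

\bibitem[Ino20]{Ino20}
R.~Inoue.
Cluster realization of Weyl groups and $q$-characters of quantum affine algebras.
arXiv:2003.04491, 2020.

\bibitem[JLO24]{JLO24}
I.-S.~Jang, K.-H.~Lee, and S.-j.~Oh.
Quantization of virtual Grothendieck rings and their structure including quantum cluster algebras.
\emph{Comm. Math. Phys.}, 405, 2024. arXiv:2304.07246.

\bibitem[Nak03]{Nak03}
H.~Nakajima.
$t$-analogs of $q$-characters of Kirillov--Reshetikhin modules of quantum affine algebras.
\emph{Represent. Theory}, 7:259--274, 2003.

\bibitem[Nak04]{Nak04}
H.~Nakajima.
Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras.
\emph{Ann. of Math. (2)}, 160(3):1057--1097, 2004.

\bibitem[Qin17]{Qin17}
F.~Qin.
Triangular bases in quantum cluster algebras and monoidal categorification conjectures.
\emph{Duke Math. J.}, 166(12):2337--2442, 2017.

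\bibitem[Qin24]{Qin24}
F.~Qin.
Based cluster algebras of infinite rank.
arXiv:2409.02881, 2024.

\bibitem[VV03]{VV03}
M.~Varagnolo and E.~Vasserot.
Perverse sheaves and quantum Grothendieck rings.
In \emph{Studies in memory of Issai Schur}, Progr. Math. 210, pages 345--365. Birkh\"auser, 2003.

\end{thebibliography}

\end{document}
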